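# Asynchronous CDMA Systems with Random Spreading: Exact Conditions for Self-Averaging in Multistage Detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal weights for multistage detectors rest on the convergence of the diagonal elements of $\mathcal R^\ell$, where $\mathcal R$ is the correlation matrix of the system. For asynchronous code-division multiple access (CDMA), Cottatellucci, Müller, and Debbah established this convergence for Gaussian chips, bounded powers, and bandlimited pulses with bounded spectrum, in a circulant approximation of the channel. We treat the exact channel with an infinite observation window and give necessary and sufficient conditions. For $\ell\ge2$, convergence in mean holds if and only if the folded energy spectrum of the pulse is in $L^\ell$, the $(\ell-1)$-th moment of the powers converges to that of their limit law, and the chips have a finite $2\ell$-th moment. For chips with all moments, the first two conditions also characterize convergence in probability. Any increase of their exponents gives almost sure convergence, and doubling them gives the optimal rate $N^{-1/2}$ in the spreading factor $N$.

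*Index Terms* – Asynchronous CDMA, chip pulse, fading, multistage detector, random matrix theory, universal weights.

## I. Introduction

The optimum weights of a multistage Wiener filter with $L$ stages are functions of the diagonal elements of $\mathcal R,\dots,\mathcal R^{2L}$. With long spreading codes these elements change from symbol to symbol. Universal weights replace them by their large-system limits, which depend only on macroscopic parameters.

For synchronous systems the limits were derived in [3]. Cottatellucci, Müller, and Debbah [1, Theorem 1], building on [2], obtained a recursion for the limits in chip-asynchronous systems and established almost sure convergence. They assume Gaussian chips, uniformly bounded amplitudes, and a bounded pulse spectrum with bounded support, and they replace convolution with the pulse by a circulant matrix. Binary chips, time-limited pulses, and Rayleigh fading are thus excluded.

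Several related results are available. Hwang [4] treats the exact asynchronous channel for chips with all moments and pulses free of interchip interference. His results concern eigenvalue moments, that is, averages of the diagonal elements. Hoydis, Debbah, and Kobayashi [5, Theorems 3 and 4] obtain the diagonal elements for finite matrices whose entries have eight moments and whose column covariances have bounded norm and take a fixed number of values. Pan and Zhou [6] prove a central limit theorem for the multistage Wiener filter in synchronous systems with equal powers. Yin [7] studies traces of powers for a common covariance matrix of diverging norm. Resolvent approximations such as [8] hold under weak assumptions, but they do not control powers when the spectrum is unbounded. To our knowledge, no necessary and sufficient condition has been given for the present problem.

We provide such a condition in Theorem 1, for the exact channel and every pulse of finite energy. Theorem 2 gives the optimal rate, and Corollary 1 gives almost sure convergence simultaneously for all users of bounded power. The recursion for the limit is that of [1].

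The main tool is an estimate for mixed moments that does not depend on the dimension or on the observation window. Its ingredients have precedents. Bounding each partition through row and column operators is in the spirit of Buchholz [9]. Small crossing terms and multilinear interpolation are central in Tropp [10] and in Bandeira, Boedihardjo, and van Handel [11]. The use of a trace to handle unbounded operators goes back to Nelson [12].

Sections II and III introduce the notation and the system model, and Section IV recalls multistage detection. The results are stated in Section V and discussed in Section VI. Section VII concludes. The proofs are in the appendices.

## II. Notation and Some Definitions

The chip interval is one, and $\mathbb T=[-\pi,\pi)$ carries the measure $d\Omega/2\pi$. A function on $\mathbb T$ is identified with the filter that multiplies by it. We write $\|\cdot\|_s$ for the $L^s$ norm of a function on $\mathbb T$ or of a random variable, and $\|\cdot\|$ for Hilbert space and operator norms. The adjoint is $(\cdot)^H$. Positive constants $C,c$ may change from line to line.

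**Definition 1.** Place $1,\dots,n$ on a circle, and let arc $t$ join $t$ to its successor. A partition $\pi$ of these points is *noncrossing*, written $\pi\in NC(n)$, if the convex hulls of its blocks are disjoint. The hulls then cut the disc into regions. Grouping the arcs by region gives the Kreweras complement $\pi^c$ [13].

## III. System Model

There are $K$ users, and the spreading factor is $N$. User $k$ has power $\lambda_k\ge0$ and delay $d_k+\tau_k$, with arbitrary $d_k\in\mathbb Z$ and $\tau_k\in[0,1]$. Its $m$-th symbol occupies the chips $I_{k,m}=d_k+mN+\{0,\dots,N-1\}$. The chips $x_{k,n}$ are independent copies of a fixed real or complex variable $x$ with $\mathrm Ex=0$ and $\mathrm E|x|^2=1$.

The signal space is $\mathsf Y=\ell^2(\mathbb Z;\mathsf F)\cong L^2(\mathbb T;\mathsf F)$ for a Hilbert space $\mathsf F$. A chip sent at time $\tau$ produces the response $\Delta_\tau(\Omega)\in\mathsf F$. We consider two kinds of front end.

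- **Sufficient statistics.** The pulse $\psi\in L^2(\mathbb R)$ is arbitrary and nonzero, with transform $\Psi(\omega)=\int\psi(t)e^{-\mathrm i\omega t}dt$. Here $\mathsf F=\ell^2(\mathbb Z)$ and
$$\Delta_\tau(\Omega)=\big(\Psi(\Omega+2\pi\nu)e^{-\mathrm i\tau(\Omega+2\pi\nu)}\big)_{\nu\in\mathbb Z}.$$
- **Sampled statistics.** A bandlimited pulse of finite energy and transform $\Phi$ is sampled $r$ times per chip. Here $\mathsf F=\mathbb C^r$, and the components of $\Delta_\tau(\Omega)$ are $\sum_\nu\Phi(\Omega+2\pi\nu)e^{-\mathrm i(\tau-t/r)(\Omega+2\pi\nu)}$ for $0\le t<r$. Up to conventions, this covers Front-ends A and B of [1].

We assume that the received energy $\mathcal E_\tau=\int_{\mathbb T}\|\Delta_\tau\|^2$ is positive for every $\tau$. Define
$$p(\Omega)=\max_{\tau\in[0,1]}\|\Delta_\tau(\Omega)\|^2 .$$
For sufficient statistics, $p(\Omega)=\sum_\nu|\Psi(\Omega+2\pi\nu)|^2$ is the *folded energy spectrum*. In both cases $p\in L^1$, the map $\tau\mapsto\Delta_\tau(\Omega)$ is continuous for almost every $\Omega$, and
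$$p\le\sum_{\tau\in\Theta_0}\|\Delta_\tau\|^2\tag{1}$$
for a finite set $\Theta_0$. In the sampled case this holds because $\|\Delta_\tau\|^2$ is a nonnegative trigonometric polynomial in $\tau$ of degree at most some fixed $D$. Such a polynomial is bounded by the sum of its values at $2D+1$ equispaced points.

The channel matrix $\mathcal H$ has the columns
$$h_{k,m}(\Omega)=\sqrt{\lambda_k/N}\sum_{n\in I_{k,m}}x_{k,n}e^{-\mathrm in\Omega}\Delta_{\tau_k}(\Omega),\qquad 1\le k\le K,\ m\in\mathbb Z .$$
Amplitude phases do not affect the diagonal elements and are omitted. The receiver observes $\mathcal Y=\mathcal H\mathcal B+\mathcal W$, with uncorrelated symbols of unit variance and white noise of variance $\sigma^2$. Put $\mathcal R=\mathcal H^H\mathcal H$ and $\mathcal T=\mathcal H\mathcal H^H$.

In the large-system limit, $K/N\to\beta\in(0,\infty)$ and the empirical law of the pairs $(\lambda_k,\tau_k)$ converges weakly to a probability law $F$. These pairs are deterministic; random ones are handled by conditioning. We write
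$$m_s=\frac1N\sum_{k=1}^K\lambda_k^s .$$
The user of interest is user 1. Its parameters $(\lambda_1,\tau_1)=(\lambda,\tau)$, with $\lambda>0$, are fixed and can be chosen freely without changing $F$.

## IV. Multistage Structures

Let $e$ be the unit vector of the symbol $(1,0)$, let $h=h_{1,0}$, and let
$$\mathcal D=\begin{pmatrix}0&\mathcal H^H\\ \mathcal H&0\end{pmatrix}.$$
Repeated multiplication by $\mathcal D$ alternates respreading and matched filtering. The diagonal elements are
$$Z_\ell=(\mathcal R^\ell)_{1,0}=\|\mathcal D^\ell e\|^2,$$
with $Z_\ell=\infty$ if some stage has infinite energy. Lemma 1 shows that this agrees with the definition by spectral calculus.

A detector with $L$ stages forms $\sum_{a=1}^L\overline{w_a}\,h^H\mathcal T^{a-1}\mathcal Y$. Its mean-square error (MSE) is $1-2\operatorname{Re}(w^H\xi)+w^H\Xi w$, where
$$\xi_a=Z_a,\qquad \Xi_{ab}=Z_{a+b}+\sigma^2Z_{a+b-1}.\tag{2}$$
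The multistage Wiener filter uses $w=\Xi^{-1}\xi$. Universal weights are obtained by substituting deterministic values for the $Z_n$ in (2).

## V. Universal Weight Design

The recursion of [1] starts from $R_0=1$ and $\mathbf T_0=I$ and reads
$$\begin{aligned}R_n(\lambda,\tau)&=\sum_{s=0}^{n-1}R_s(\lambda,\tau)\,\lambda\int_{\mathbb T}\Delta_\tau^H\mathbf T_{n-1-s}\Delta_\tau,\\ \mathbf T_n&=\sum_{s=0}^{n-1}\Big(\beta\int\lambda R_{n-1-s}(\lambda,\tau)\,\Delta_\tau\Delta_\tau^H\,dF(\lambda,\tau)\Big)\mathbf T_s .\end{aligned}\tag{3}$$
Let $R_n^{(N)}$ denote its solution when $\beta F$ is replaced by $N^{-1}\sum_k\delta_{(\lambda_k,\tau_k)}$. Consider the conditions

- **(C1)** $\int_{\mathbb T}p^\ell<\infty$;
- **(C2)** $m_{\ell-1}\to\beta\int\lambda^{\ell-1}dF<\infty$;
- **(C3)** $\mathrm E|x|^{2\ell}<\infty$.

**Theorem 1.** *Let $\ell\ge2$. The following statements are equivalent.*

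*(i) Conditions (C1), (C2), and (C3) hold.*

*(ii) For every $(\lambda,\tau)$, the value $R_\ell(\lambda,\tau)$ is finite and $\mathrm E|Z_\ell-R_\ell(\lambda,\tau)|\to0$.*

*If $x$ has moments of all orders, they are also equivalent to*

*(iii) For every $(\lambda,\tau)$, the value $R_\ell(\lambda,\tau)$ is finite and $Z_\ell\to R_\ell(\lambda,\tau)$ in probability.*

*In that case the convergence holds in every $L^s$, $s<\infty$.*

*If (C1) or (C3) fails, or if $m_{\ell-1}$ is unbounded, then $\limsup_N\mathrm EZ_\ell=\infty$ for some $(\lambda,\tau)$. For chips with all moments, $Z_\ell$ is then not even bounded in probability.*

Theorem 1 is proved in Appendix IV. The next result is nonasymptotic.

**Theorem 2.** *Let $\ell\ge2$, and let $x$ have moments of all orders. Suppose that $\lambda_1$, $K/N$, $\|p\|_{2\ell}$, and $m_{2\ell-2}$ are at most $A$. Then, for every $s<\infty$,*
$$\big\|Z_\ell-R^{(N)}_\ell(\lambda_1,\tau_1)\big\|_s\le CN^{-1/2},$$
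*where $C$ depends only on $\ell$, $s$, $A$, and the law of $x$. The rate is optimal: for circularly symmetric Gaussian chips and every such system,*
$$\operatorname{Var}Z_\ell\ge(\lambda_1\mathcal E_{\tau_1})^{2\ell}/N .$$

**Corollary 1.** *Let $\ell\ge2$, and let $x$ have moments of all orders. Suppose that $p\in L^{\ell+\varepsilon}$ and $\sup_Nm_{\ell-1+\varepsilon}<\infty$ for some $\varepsilon>0$. Then, for every $A$ and every coupling of the systems for different $N$,*
$$\max_{k:\lambda_k\le A}\ \max_{|m|\le N^A}\big|(\mathcal R^\ell)_{k,m}-R_\ell(\lambda_k,\tau_k)\big|\to0\quad\text{almost surely.}$$

Theorem 2 and Corollary 1 are proved in Appendix III. In all three results, the proof of convergence applies equally to the lower orders $1,\dots,\ell-1$. Appendix V transfers Corollary 1 to the circulant model, and so recovers [1, Theorem 1] under weaker assumptions on chips and powers.

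**Corollary 2.** *Assume (C1)–(C3) with $\ell=2L$, and assume that the limit of $\Xi$ is nonsingular. Compute the weights from $R_1^{(N)},\dots,R_{2L}^{(N)}$. Then their excess MSE over the exact $L$-stage Wiener filter tends to zero in probability. If the hypotheses of Theorem 2 hold with $\ell=2L$ and fixed $A$, the excess MSE is $O(1/N)$ in probability.*

Indeed, the excess MSE of $w$ is $(\Xi w-\xi)^H\Xi^{-1}(\Xi w-\xi)$. For these weights, $\Xi w-\xi$ is linear in the differences $Z_n-R_n^{(N)}$, with bounded coefficients.

## VI. Effects of Chip Pulse Waveforms and Fading

### A. Chip Pulse Waveforms

For a time-limited pulse, the folded spectrum is a trigonometric polynomial. Hence (C1) holds at every order, in particular for rectangular pulses.

One might expect convergence whenever the recursion is finite, or at least whenever the pulse spectrum is bounded. Both guesses are false. Let $|\Psi|^2$ be the indicator of $\bigcup_{\nu\ge1}(2\pi\nu,2\pi\nu+\nu^{-2})$, and take unit powers and uniform delays. The pulse has finite energy. The operator $\int_0^1\Delta_\tau\Delta_\tau^H\,d\tau$ is diagonal with entries in $\{0,1\}$, so (3) is finite at every order. However, $p(\Omega)\ge\Omega^{-1/2}-1$ on $(0,1)$, so $p\notin L^2$. By Theorem 1, $Z_2$ is not bounded in probability, even for binary chips.

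### B. Fading

Let the powers and delays form an i.i.d. sequence with law $F$. By the strong law of large numbers, (C2) holds almost surely exactly when $\int\lambda^{\ell-1}dF<\infty$. Thus all elements needed by an $L$-stage filter converge exactly when the powers have $2L-1$ moments, provided (C1) and (C3) hold with $\ell=2L$. Rayleigh, Rice, and lognormal fading satisfy the power conditions of all the results above at every order.

Theorem 1 shows that the exponents $\ell$ and $\ell-1$ in Corollary 1 cannot be lowered. Nor can $\varepsilon$ be dropped. Take synchronous users, a rectangular pulse of one chip, and circularly symmetric Gaussian chips drawn independently for each $N$. Let all powers be one except $\lambda_2=N/\log N$. Then (C1)–(C3) hold for $\ell=2$. User 2 adds $\|h\|^2X_N/\log N$ to $Z_2$, where the $X_N$ are independent standard exponential variables. Since $\Pr\{X_N>\log N\}=1/N$, this event occurs infinitely often. By Corollary 1, the remaining part of $Z_2$ tends almost surely to $R_2$, and $\|h\|^2\to1$. Hence $Z_2$ does not converge almost surely.

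## VII. Conclusions

Convergence in mean of the diagonal elements of $\mathcal R^\ell$ is equivalent to three separate conditions: one on the pulse, one on the powers, and one on the chips. No band limit, bound on the powers, Gaussianity, or circulant approximation is needed. Under stronger integrability the error is of order $N^{-1/2}$, and universal weights lose only $O(1/N)$ in MSE.

We have not characterized convergence in probability for chips with only finitely many moments, and we do not claim that the exponents in Theorem 2 are necessary. Short codes, and a number of stages growing with $N$, are not treated.

## Appendix I. Preliminaries

We use the following standard results, with $s\ge2$.

- *Burkholder's inequality.* For martingale differences, $\|\sum D_i\|_s^2\le C_s\sum\|D_i\|_s^2$.
- *Quadratic forms* [14, Lemma B.26]. If $\zeta$ has i.i.d. centered entries, then $\|\zeta^HB\zeta-\mathrm E\zeta^HB\zeta\|_s\le C_s\|\zeta_1\|_{2s}^2(\operatorname{tr}BB^H)^{1/2}$.
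- *The Efron–Stein inequality.* For a function $X$ of independent inputs, $\operatorname{Var}X\le\sum_k\mathrm E|X-X^{[k]}|^2$ whenever $X^{[k]}$ does not depend on input $k$. An independent copy of that input may be used in $X^{[k]}$.
- *Multilinear Riesz–Thorin interpolation* [15, Theorem 4.4.1]. If a multilinear form on simple functions has norm at most $M$ for several tuples of $L^r$ exponents, the same bound holds on the convex hull of the reciprocal tuples.

Use as a basis the symbol vectors and the time samples in $\mathsf Y$, after fixing an orthonormal basis of $\mathsf F$. Let $\mathcal C$ consist of the symbols with $m=0$ and the samples at times $0,\dots,N-1$. Call a random matrix *covariant* if shifting all chip sequences by $N$ shifts both of its indices by one symbol interval. For such matrices put
$$\langle B\rangle=\frac1N\sum_{i\in\mathcal C}\mathrm EB_{ii},\qquad\|B\|_{\rm HS}^2=\langle B^HB\rangle .$$
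Shifting the indices in the double sums gives $\|B^H\|_{\rm HS}=\|B\|_{\rm HS}$. It also gives $\langle BB'\rangle=\langle B'B\rangle$ when both norms are finite. For a matrix-valued filter, $\langle B\rangle=\int_{\mathbb T}\operatorname{tr}B$.

**Lemma 1.** *Almost surely, $\mathcal D$ is essentially self-adjoint on finitely supported vectors.*

*Proof.* We have $\|\mathcal D\|_{\rm HS}^2=2N^{-1}\sum_k\lambda_k\mathcal E_{\tau_k}<\infty$. Let $P$ project onto the orthogonal complement of the range of $\mathcal D\pm\mathrm i$ on these vectors. It is measurable, by Gram–Schmidt, and covariant. Since $P\mathcal D=\mp\mathrm iP$, we have $\|P\|_{\rm HS}\le\|\mathcal D\|_{\rm HS}$. The number $\langle P\mathcal D\rangle=\mp\mathrm i\langle P\rangle$ is real, because its conjugate is $\langle\mathcal DP\rangle$. Hence $P=0$. ∎

The domain of the closure therefore consists of all square-summable $y$ for which the matrix product $\mathcal Dy$ is square-summable. It follows that $Z_\ell=\int t^{2\ell}d\mu_e(t)$, where $\mu_e$ is the spectral measure of $\mathcal D$ at $e$. In particular, $Z_n\le Z_\ell^{n/\ell}$ for $n\le\ell$.

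Let $\mathcal P_d$ be the closure in probability of the polynomials of degree at most $d$ in the chips and their conjugates. The following form of hypercontractivity is classical; see [16] for the Gaussian case.

**Lemma 2.** *Let $x$ have all moments. For $X\in\mathcal P_d$ and $s<\infty$,*
$$\|X\|_s\le C\|X\|_1<\infty,\qquad\Pr\{|X|\ge\|X\|_1/2\}\ge c,$$
*where the constants depend only on $d$, $s$, and the law of $x$.*

*Proof.* Let $X$ be a polynomial, and enumerate its variables. Its martingale differences have the form $D_i=\sum_aP_a(x_i)X_{i,a}$. Here the $P_a$ are an orthonormal basis of the centered polynomials of degree at most $d$ in one chip, and $X_{i,a}$ has degree at most $d-1$ in the earlier chips.

Induction on $d$ gives $\|D_i\|_s\le C\sum_a\|X_{i,a}\|_2\le C\|D_i\|_2$. Burkholder's inequality then gives $\|X\|_s\le C\|X\|_2$. The two claims follow from the Hölder and Paley–Zygmund inequalities. They imply that a sequence of such polynomials that is Cauchy in probability is Cauchy in every $L^s$, so they extend to $\mathcal P_d$. ∎

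The entries of $\mathcal D$ are linear in the chips and their conjugates. Thus, if $Z_{n-1}<\infty$ almost surely, the entries of $\mathcal D^ne$ lie in $\mathcal P_n$, and finite sums of their squared moduli lie in $\mathcal P_{2n}$. So does $Z_n$ if it is almost surely finite. The same holds when some users are removed from some of the factors.

## Appendix II. Mixed Moments

Let $U_k:\ell^2(\mathbb Z)\to\mathsf Y$ be the filter $\Delta_{\tau_k}/\sqrt p$, set to zero where $p=0$. It is a contraction. Put $Q_k=U_kU_k^H$. For functions $f,g$ with $\mathrm Ef(x)=\mathrm Eg(x)=0$, write $\|f\|_s=\|f(x)\|_s$ and
$$u_{k,m}(f)=N^{-1/2}U_k\big(f(x_{k,n})1_{n\in I_{k,m}}\big)_n,\qquad S_k(f,g)=\sum_mu_{k,m}(f)\,u_{k,m}(g)^H .$$
The operator $S_k(f,g)$ is bounded when $f$ and $g$ are.

Given users $k_1,\dots,k_n$, let $\pi$ be the partition of the positions according to equal users. For bounded scalar filters $b_1,\dots,b_n$, put $\Gamma=0$ if $\pi$ is crossing, and otherwise
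$$\Gamma=\prod_{\{t_1<\dots<t_i\}\in\pi^c}\langle Q_{k_{t_1}}b_{t_1}\cdots Q_{k_{t_i}}b_{t_i}\rangle .$$

**Lemma 3.** *Let $f_t,g_t$ be bounded and centered, let $\widetilde S_t=S_{k_t}(f_t,g_t)$, and put $M=N^{|\pi|}\langle\widetilde S_1b_1\cdots\widetilde S_nb_n\rangle$. Let $r_t\in[1,\infty]$ satisfy $\sum_t1/r_t=1$.*

*(a) We have $|M|\le C_n\prod_t\|b_t\|_{r_t}\|f_t\|_{2n}\|g_t\|_{2n}$.*

*(b) If all $f_t$ and $g_t$ equal one function $f$ of unit variance, then $|M-\Gamma|\le CN^{-1/2}\prod_t\|b_t\|_{r_t}$. Here $C$ depends only on $n$ and an upper bound on $\|f\|_{8n}$.*

*Proof. Step 1: an operator bound.* Normalize $\|f_t\|_{2n}=\|g_t\|_{2n}=1$. Let $B_0,\dots,B_n$ be deterministic contractions on $\mathsf Y$ that commute with the shift by one symbol. Put
$$W=\mathrm E\big[B_0\widetilde S_1B_1\cdots\widetilde S_nB_n\big].$$
Expand each $\widetilde S_t$ as a sum of terms $u_tv_t^H$, at first over finitely many symbols. Group the terms by the partition $\pi'$ of the positions according to equal columns $(k,m)$. It refines $\pi$. We claim that each group has norm at most $CN^{-|\pi'|}$.

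Different blocks of $\pi'$ use different columns. To remove this constraint, color each column independently and uniformly with a block of $\pi'$, and let each block use only columns of its own color. The group is $|\pi'|^{|\pi'|}$ times the average of the resulting sums. It therefore suffices to bound
$$\int B_0u_1v_1^HB_1\cdots u_nv_n^HB_n\prod_{V\in\pi'}d\nu_V .\tag{4}$$
Here $\nu_V$ is the product of counting measure on a set of symbols and the law of $N$ chips. The vectors $u_t,v_t$ depend only on the variable of the block containing $t$.

In a block $V$, call $u_{\min V}$ and $v_{\max V}$ *outer*, and call the other $2|V|-2$ vectors *inner*. Let $\omega_V$ be the product of the norms of the inner vectors. Normalize the nonzero inner vectors, and multiply both outer vectors by $\omega_V^{1/2}$. Read from right to left, (4) is a composition of the $B_t$ and maps of three kinds.

1. An outer $v^H$ opens its block. It maps $y\in\mathsf Y$ to $\omega_V^{1/2}v^Hy\in L^2(\nu_V)$.
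2. An inner $u$ or $v^H$ acts pointwise between $L^2(\nu_V)$ and $L^2(\nu_V;\mathsf Y)$. It is a contraction.
3. An outer $u$ closes its block. It is the adjoint of a map of the first kind.

Each map acts as the identity in the variables of the other open blocks.

By Minkowski's inequality, each inner norm has $L^{2n}$ norm at most one. Hence $\|\omega_V\|_{n/(n-1)}\le1$ for each symbol. Let $y_m$ be the restriction of $U_k^Hy$ to $I_{k,m}$, where $k$ is the user of $V$. Burkholder's inequality gives $\|v^Hy\|_{2n}\le CN^{-1/2}\|y_m\|$. Therefore
$$\int\omega_V|v^Hy|^2d\nu_V\le\frac CN\sum_m\|y_m\|^2\le\frac CN\|y\|^2 .\tag{5}$$
Opening and closing a block thus costs $C/N$, which proves the claim. The factorization also shows that the sums converge strongly as the sets of symbols increase to $\mathbb Z$. We conclude that $\|W\|\le CN^{-|\pi|}$, and that the groups with $\pi'\ne\pi$ contribute $O(N^{-|\pi|-1})$.

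*Step 2: the leading term.* Assume the hypothesis of (b). The group $\pi'=\pi$ is (4) with unrestricted symbols, because its blocks have different users. We shorten it by two rules.

- A singleton block with user $k$ integrates to $Q_k/N$. Absorb $Q_k$ into the adjacent operators $B_t$.
- If $t$ and $t+1$ lie in one block with user $k$, then $v_t^HB_tu_{t+1}=\langle Q_kB_t\rangle+\eta$, where $\|\eta\|_4\le CN^{-1/2}$ by the quadratic form inequality. The first summand merges the two positions. For the second, include $|\eta|$ in $\omega_V$ and treat its phase as a pointwise contraction. Then (5) gains a factor $N^{-1/2}$.

Neither rule changes whether the partition is crossing. A noncrossing partition always has a block of consecutive positions, so the rules reduce it completely.

A crossing partition reduces to a nonempty one to which neither rule applies. In that partition, let $t$ be the smallest position that is last in its block $V$. Since $V$ is not a singleton, $t>1$ and $u_t$ is inner. Position $t-1$ belongs to another block, which has an element beyond $t$. That block is already open when $V$ is opened, and $v_{t-1}$ is inner.

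Leave $u_t$ unnormalized, omit it from $\omega_V$, and combine the maps $v_t^H$, $u_t$, $B_{t-1}$, and $v_{t-1}^H$. For each fixed unit vector $v_{t-1}$, the Hölder and Burkholder inequalities give
$$\int\omega_V\,|v_{t-1}^HB_{t-1}u_t|^2\,|v_t^Hy|^2\,d\nu_V\le CN^{-2}\|y\|^2 .$$
Compared with (5), the norm of this map gains a factor $N^{-1/2}$.

It follows that $\|N^{|\pi|}W-G\|\le CN^{-1/2}$, where $G=0$ for crossing $\pi$ and $G$ is the result of the two rules otherwise. Take $B_0=B_n=I$ and $B_t=b_t$ for $0<t<n$, rescaling as needed. The second rule produces the traces of the regions not containing arc $n$. The remaining operator is the product along the region containing arc $n$. Hence $\langle Gb_n\rangle=\Gamma$.

*Step 3: interpolation.* Let $\Pi_k(\Omega)$ project onto the span of $\Delta_{\tau_k}(\Omega)$. It has rank at most one. Both $X=N^{|\pi|}W$ and $X=N^{|\pi|}W-G$ satisfy $X=\Pi_{k_1}X\Pi_{k_n}$. Factor $b_n=b'b''$ with $|b'|=|b''|=|b_n|^{1/2}$. Then
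$$|\langle Xb_n\rangle|\le\|X\|\,\|\Pi_{k_n}b'\|_{\rm HS}\,\|b''\Pi_{k_1}\|_{\rm HS}\le\|X\|\,\|b_n\|_1 .$$
This proves (a) and (b) when $r_n=1$ and all other exponents are infinite. Both $M$ and $\Gamma$ are invariant under cyclic rotation, so any position can play the role of $n$. Multilinear interpolation completes the proof. ∎

To sum Lemma 3 over users, we use the following bound for $k_1=1$ and nonnegative weights $w_t$:
$$\sum_{k_2,\dots,k_n}N^{1-|\pi|}\prod_tw_t(k_t)\le\sum_\pi\prod_{t\in V_1}w_t(1)\prod_{V\ne V_1}\frac1N\sum_k\prod_{t\in V}w_t(k).\tag{6}$$
Here $V_1$ is the block containing 1. Every other block has at most $n-1$ elements, which explains the exponent in (C2).

For a real vector $\alpha$, a real filter $\varphi$, and a centered $f$, let $\mathcal H(\alpha,\varphi,f)$ have columns $\alpha_k\varphi\,u_{k,m}(f)$. The actual channel corresponds to $\alpha_k=\sqrt{\lambda_k}$, $\varphi=\sqrt p$, and $f=\mathrm{id}$. Put
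$$[\alpha]=|\alpha_1|+\Big(\frac1N\sum_k|\alpha_k|^{2\ell-2}\Big)^{1/(2\ell-2)} .$$

**Lemma 4.** *Let $n\le\ell$, and let $\mathcal D_t$ be formed from $\mathcal H_t=\mathcal H(\alpha_t,\varphi_t,f_t)$. If $\varphi_t,f_t\in L^{2\ell}$, then*
$$\big(\mathrm E\|\mathcal D_n\cdots\mathcal D_1e\|^2\big)^{1/2}\le C\prod_t[\alpha_t]\,\|\varphi_t\|_{2\ell}\,\|f_t\|_{2\ell},$$
*where $C$ depends only on $\ell$ and an upper bound on $K/N$.*

*Proof.* First let $\varphi_t$ and $f_t$ be bounded, and let $P_1$ project onto the symbols of user 1. By the trace property, the expectation equals
$$N\big\langle(\mathcal H_1P_1\mathcal H_1^H)(\mathcal H_2\mathcal H_3^H)\cdots(\mathcal H_3\mathcal H_2^H)\big\rangle .$$
There are $n$ brackets, and each $\mathcal H_t$ occurs twice. Moreover,
$$\mathcal H_a\mathcal H_b^H=\sum_k\alpha_{a,k}\alpha_{b,k}\,\varphi_aS_k(f_a,f_b)\varphi_b .$$
Apply Lemma 3(a) with $r_t=n$, followed by (6) and Hölder's inequality.

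In general, approximate $\varphi_t$ and $f_t$ in $L^{2\ell}$ by bounded functions, keeping $f_t$ centered. By multilinearity and the bound just proved, the approximating partial products converge in mean square to vectors $y_1,\dots,y_n$. The approximating matrices converge to $\mathcal D_t$ in $\|\cdot\|_{\rm HS}$, so each row converges in mean square. Hence $y_t=\mathcal D_ty_{t-1}$ entrywise, with $y_0=e$, and the bound passes to the limit. ∎

By telescoping, two systems satisfy
$$\mathrm E|Z_\ell-Z_\ell'|\le C\big([\alpha-\alpha']+\|\varphi-\varphi'\|_{2\ell}+\|f-f'\|_{2\ell}\big),\tag{7}$$
where $C$ now also depends on bounds on the norms of their parameters.

The solution of (3) is
$$R_\ell(\lambda,\tau)=\sum_{\pi\in NC(\ell)}\beta^{|\pi|-1}\int\Gamma_\pi\prod_{V\in\pi}\lambda_V^{|V|}\prod_{V\ne V_1}dF(\lambda_V,\tau_V).\tag{8}$$
Here $(\lambda_{V_1},\tau_{V_1})=(\lambda,\tau)$, and $\Gamma_\pi$ is the product over the blocks of $\pi^c$ of $\int_{\mathbb T}\operatorname{tr}\prod_t\Delta_{\tau(t)}\Delta_{\tau(t)}^H$, with $\tau(t)=\tau_V$ for $t\in V$.

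To verify (8), sort the partitions by the position at which $V_1$ next recurs after 1. This gives the first line of (3). The corresponding sum with all blocks integrated and the region of the last arc left untraced is $\mathbf T_n$. Sorting it by the last element of $V_1$ gives the second line.

Under (C1), $\Gamma_\pi$ is continuous in the delays and $|\Gamma_\pi|\le\|p\|_\ell^\ell$. Condition (C2) is equivalent to uniform integrability of the empirical laws of $\lambda_k^{\ell-1}$. Hence (C1) and (C2) imply
$$R_\ell^{(N)}\to R_\ell\quad\text{uniformly for bounded }\lambda\text{ and }\tau\in[0,1].\tag{9}$$

**Lemma 5.** *Assume (C1) and (C3), and let $\lambda_1,K/N\le A$. Then*
$$\big|\mathrm EZ_\ell-R_\ell^{(N)}\big|\le C\epsilon_N\|p\|_\ell^\ell\,(1+m_{\ell-1}),$$
*where $\epsilon_N\to0$, and $C$ and $\epsilon_N$ depend only on $\ell$, $A$, and the law of $x$. If $x$ has all moments, one can take $\epsilon_N=N^{-1/2}$.*

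*Proof.* By (7), we may truncate $p$ and replace the chips by a bounded centered $f(x)$ of unit variance, provided the estimates are uniform as the truncation is removed. With $S_k=S_k(f,f)$ and $k_1=1$,
$$\mathrm EZ_\ell=\sum_{k_2,\dots,k_\ell}\Big(N^{1-|\pi|}\prod_t\lambda_{k_t}\Big)\,N^{|\pi|}\langle S_{k_1}p\cdots S_{k_\ell}p\rangle .$$
By (6) and Hölder's inequality, the bracketed weights sum to at most $C(1+m_{\ell-1})$.

If $x$ has all moments, Lemma 3(b) replaces each remaining factor by $\Gamma$ with error $CN^{-1/2}\|p\|_\ell^\ell$. Under (C3) alone, first replace $f$ by a fixed bounded $f'$ of unit variance, using Lemma 3(a). As $f\to\mathrm{id}$, the relative error is at most $C\|\mathrm{id}-f'\|_{2\ell}+C_{f'}N^{-1/2}$. Its infimum over $f'$ tends to zero.

The resulting sum is (8) for the empirical measure, except that terms in which two blocks share a user are missing. Each missing term carries an extra factor at most $1/N$ relative to the weight of the merged partition. These terms therefore sum to at most $CN^{-1}\|p\|_\ell^\ell(1+m_{\ell-1})$. ∎

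## Appendix III. Proof of Theorem 2 and Corollary 1

The upper bounds below use the front end only through $\|\Delta_\tau\|^2\le p$. They therefore apply to truncated pulses as well.

*Three estimates.* Put $\mathcal T_k=\sum_mh_{k,m}h_{k,m}^H$ and $\mathcal T'=\mathcal T-\mathcal T_1$. For $q<\ell$, define
$$\gamma_q=h^H\mathcal T'^qh=\|\mathcal D'^q\mathcal De\|^2,$$
where $\mathcal D'$ omits user 1. For $k\ge2$, obtain $\gamma_q^{[k]}$ by also deleting user $k$. Obtain $\gamma_q^{[1]}$ by resampling $h$. We show that
$$\mathrm E|\gamma_q-\gamma_q^{[1]}|^2\le\frac CN,\qquad\mathrm E|\gamma_q-\gamma_q^{[k]}|\le\frac{C(1+\lambda_k)^q}N\quad(k\ge2),\tag{10}$$
and, for $n\le\ell$,
$$\mathrm E\Big|Z_n-\sum_{s=0}^{n-1}Z_s\gamma_{n-1-s}\Big|\le CN^{-1/2}.\tag{11}$$
By Lemma 4 and Fatou's lemma, it suffices to prove these uniformly for truncated pulses and chips. All operators are then bounded.

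For covariant $B$ we have $\mathrm Eh^HBh=N\langle\mathcal T_1B\rangle$. Lemma 3(a) and (6) give
$$\theta_q:=\mathrm Eh^H\mathcal T'^qp\,\mathcal T'^qh\le C .$$
Indeed, this expression has $2q+1$ factors $S_k$. One filter is $p^2$, to which we assign the exponent $q+1$. The other $2q$ filters are $p$, with exponent $2q+2$. Only power moments up to order $2q$ occur. In the same way, $\mathrm EZ_{2s}\le C$ for $s<\ell$.

The covariance $\Sigma$ of $h$ satisfies $\Sigma\le\lambda_1p/N$. Conditioning on $\mathcal T'$, the quadratic form inequality gives
$$\mathrm E|\gamma_q-\gamma_q^{[1]}|^2\le C\,\mathrm E\operatorname{tr}(\Sigma\mathcal T'^q\Sigma\mathcal T'^q)\le C\theta_q/N .$$

For $k\ge2$, put $\mathcal T''=\mathcal T'-\mathcal T_k$. Then
$$\gamma_q-\gamma_q^{[k]}=\sum_{a+b=q-1}h^H\mathcal T'^a\mathcal T_k\mathcal T''^bh .$$
Lemma 3(a) and (6) give $\mathrm Eh^H\mathcal T'^a\mathcal T_k\mathcal T'^ah\le C(1+\lambda_k)^{2a+1}/N$, since the block of user $k$ has at most $2a+1$ elements and is not summed over users. The same bound holds for $\mathcal T''$. The Cauchy–Schwarz inequality completes the proof of (10).

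Next, telescope $\mathcal T^{n-1}-\mathcal T'^{n-1}$ and separate $hh^H$ from $\mathcal T_1$. The difference in (11) equals
$$\sum_{s=1}^{n-1}\sum_{m\ne0}\big(h^H\mathcal T^{s-1}h_{1,m}\big)\big(h_{1,m}^H\mathcal T'^{n-1-s}h\big).$$
We have $\sum_m|h^H\mathcal T^{s-1}h_{1,m}|^2\le Z_{2s}$. For $m\ne0$, the vector $h_{1,m}$ is independent of $(h,\mathcal T')$, so
$$\mathrm E\sum_{m\ne0}|h_{1,m}^H\mathcal T'^qh|^2\le\lambda_1\theta_q/N .$$
The Cauchy–Schwarz inequality proves (11).

*Upper bound.* Return to the actual system. Lemma 2 upgrades the second bound in (10) from $L^1$ to $L^2$. The Efron–Stein inequality over the users gives
$$\operatorname{Var}\gamma_q\le\frac CN+\frac C{N^2}\sum_k(1+\lambda_k)^{2q}\le\frac CN .$$
The means of $\gamma_q$ and $Z_n$ are bounded by Lemma 4. By (11) and induction on $n$, each $Z_n$ is within $CN^{-1/2}$ of a constant in $L^1$, and hence in $L^2$ by Lemma 2. Lemma 5 and another application of Lemma 2 give the upper bound of Theorem 2.

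*Lower bound.* Write $\mathcal D=\mathcal D_0+he^H+eh^H$, where $\mathcal D_0e=0$ and $\mathcal D_0$ is independent of $h$. Put $\mu_s=e^H\mathcal D^se$. This is zero for odd $s$ and equals $Z_{s/2}$ for even $s$. Induction gives
$$\mathcal D^ne=\mu_ne+\sum_{s<n}\mu_s\mathcal D_0^{n-1-s}h .$$
Taking squared norms shows, again by induction, that $Z_\ell$ is a polynomial in the quantities $\|\mathcal D_0^qh\|^2$, $q<\ell$. This polynomial has nonnegative coefficients and no constant term.

For Gaussian chips, $\rho=\sum_{n\in I_{1,0}}|x_{1,n}|^2$ has the gamma law with shape $N$ and is independent of $h/\sqrt\rho$. Hence $Z_\ell=\sum_{i\ge1}\rho^iY_i$, with $Y_i\ge0$ independent of $\rho$. Since $\operatorname{Cov}(\rho^i,\rho)=i\,\mathrm E\rho^i$, we obtain
$$\operatorname{Cov}(Z_\ell,\rho)\ge\mathrm EZ_\ell\ge(\lambda_1\mathcal E_{\tau_1})^\ell .$$
As $\operatorname{Var}\rho=N$, the Cauchy–Schwarz inequality completes the proof of Theorem 2. ∎

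*Proof of Corollary 1.* Put $\Lambda=N^{1/(8\ell)}$. Delete the users with $\lambda_k>\Lambda$ and the frequencies with $p>\Lambda$, and call the resulting diagonal element $Z_\ell'$. By (7) and the hypotheses, $\mathrm E|Z_\ell-Z'_\ell|\le C\Lambda^{-\varepsilon/(2\ell)}$.

The variable $Z_\ell'/\Lambda^{2\ell}$ belongs to a system whose powers and envelope $p$ are at most one. Theorem 2 gives $\mathrm E|Z_\ell'-\mathrm EZ_\ell'|\le CN^{-1/4}$. Lemmas 5 and 2 now give
$$\|Z_\ell-R_\ell^{(N)}\|_s\le C_sN^{-\vartheta}$$
for some $\vartheta>0$ and all $s$, uniformly over users of power at most $A$. Take $s$ large, and apply Markov's inequality, the union bound, and the Borel–Cantelli lemma. The hypotheses imply (C1) and (C2), so (9) finishes the proof. ∎

## Appendix IV. Proof of Theorem 1

*Sufficiency.* Assume (C1)–(C3). Truncate the powers, the pulse, and the chips at a fixed level $\Lambda$, recentering and rescaling the chips. By (7) and uniform integrability, $\limsup_N\mathrm E|Z_\ell-Z_\ell'|\to0$ as $\Lambda\to\infty$. For fixed $\Lambda$, Theorem 2 gives $\mathrm E|Z_\ell'-\mathrm EZ_\ell'|\to0$. Therefore $\mathrm E|Z_\ell-\mathrm EZ_\ell|\to0$. Lemma 5 and (9) give (ii).

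For necessity, fix $\lambda=1$. At first we assume only that $\limsup_N\mathrm EZ_\ell<\infty$ for every $\tau$.

*Necessity of (C3).* We have $Z_\ell\ge\|h\|^{2\ell}$. Conditioning on one chip and applying Jensen's inequality gives $\mathrm EZ_\ell\ge(\mathcal E_\tau/N)^\ell\,\mathrm E|x|^{2\ell}$. Thus (C3) holds.

*Necessity of (C1).* Let $G_J$ be the Gram matrix of $h_{1,0},\dots,h_{1,J-1}$. The sum of the spectral measures of $\mathcal D$ over an orthonormal basis of the span of these $J$ symbols does not depend on the basis. Jensen's inequality in an eigenbasis of $G_J$ therefore gives
$$\operatorname{tr}G_J^\ell\le\sum_{m=0}^{J-1}(\mathcal R^\ell)_{1,m}.$$
The function $B\mapsto\operatorname{tr}B^\ell$ is convex on positive semidefinite matrices. Hence
$$J\,\mathrm EZ_\ell\ge\mathrm E\operatorname{tr}\Big(\sum_{m=0}^{J-1}h_{1,m}h_{1,m}^H\Big)^\ell\ge N^{-\ell}\operatorname{tr}B_J^\ell,$$
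where $B_J$ is the Toeplitz matrix of order $NJ$ with symbol $\|\Delta_\tau\|^2$.

For the unit vectors $z_\Omega=(NJ)^{-1/2}(e^{\mathrm in\Omega})_{0\le n<NJ}$,
$$\frac1{NJ}\operatorname{tr}B_J^\ell=\int_{\mathbb T}z_\Omega^HB_J^\ell z_\Omega\ge\int_{\mathbb T}(z_\Omega^HB_Jz_\Omega)^\ell .$$
The quadratic forms on the right are Fejér means of the symbol, and they converge almost everywhere as $J\to\infty$. Fatou's lemma gives
$$\mathrm EZ_\ell\ge N^{1-\ell}\int_{\mathbb T}\|\Delta_\tau\|^{2\ell}.$$
Together with (1), this proves (C1).

*Necessity of (C2).* Put $q=\ell-1$. Let $\Lambda>1$ be a continuity point of the limiting power law, and call a user *strong* if $\lambda_k>\Lambda$. Put
$$\eta_N=\frac1N\sum_{k\text{ strong}}\lambda_k^q,\qquad\delta=\beta F\{\lambda>\Lambda\}.$$
Let $R_\ell^{(N),\Lambda}$ and its limit $R_\ell^\Lambda$ be obtained by deleting the strong users.

Consider the terms of (8), for the empirical measure, that involve a strong user. The partition $\{\{1\},\{2,\dots,\ell\}\}$ contributes
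$$\frac1N\sum_{k\text{ strong}}\lambda_k^q\,\mathcal E_{\tau_k}^{q-1}\,\kappa(\tau,\tau_k),\qquad\kappa(\tau,\tau')=\int_{\mathbb T}|\Delta_\tau^H\Delta_{\tau'}|^2 .$$
In every other such term, a strong user occupies a block of size $i<q$. Hölder's inequality gives
$$\frac1N\sum_{k\text{ strong}}\lambda_k^i\le(\delta+o(1))^{1-i/q}\,m_q^{i/q}.$$
These terms therefore total at most $C(\delta^{1/q}+o(1))(1+m_q)$ in modulus.

By (C1), $\kappa$ is continuous, and it is positive on the diagonal. Compactness gives a finite set $\Theta$ of delays with $\min_{\tau'}\sum_{\tau\in\Theta}\kappa(\tau,\tau')>0$. Also $\min_\tau\mathcal E_\tau>0$. Lemma 5 now yields
$$\sum_{\tau\in\Theta}\big(\mathrm EZ_\ell-R_\ell^{(N),\Lambda}\big)\ge c\,\eta_N-C(\delta^{1/q}+o(1))(1+m_q),$$
with $c$ and $C$ independent of $\Lambda$. Since $m_q=\eta_N+\beta\int_{\lambda\le\Lambda}\lambda^qdF+o(1)$, all sufficiently large $\Lambda$ satisfy
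$$\frac c2\limsup_N\eta_N\le\sum_{\tau\in\Theta}\Big(\limsup_N\mathrm EZ_\ell-R_\ell^\Lambda\Big)+C\delta^{1/q}\Big(1+\int_{\lambda\le\Lambda}\lambda^qdF\Big).\tag{12}$$

The right side is finite. Thus $m_q$ is bounded and $\int\lambda^qdF<\infty$. In particular, (8) converges absolutely and $R_\ell^\Lambda\to R_\ell$ as $\Lambda\to\infty$.

If (ii) holds, the right side of (12) therefore tends to zero. This is uniform integrability of the $\lambda_k^q$, which gives (C2). We have proved that (ii) implies (i), and also the assertion about unbounded means.

*Convergence in probability.* Clearly (ii) implies (iii). Conversely, let $x$ have all moments, and suppose only that $Z_\ell$ is bounded in probability as $N\to\infty$. Let $c$ be a constant valid in Lemma 2 for degree $2\ell$. Choose $A\ge1$ such that $\Pr\{Z_\ell>A\}<c$ for all large $N$. Since $Z_n\le Z_\ell^{n/\ell}$, the same inequality holds for every $Z_n$ with $n\le\ell$.

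Suppose inductively that $Z_{n-1}$ is almost surely finite. Every finite sum $X$ of squared moduli of entries of $\mathcal D^ne$ lies in $\mathcal P_{2n}$ and is at most $Z_n$. Lemma 2 forces $\mathrm EX\le2A$. By monotone convergence, $\mathrm EZ_n\le2A$, which continues the induction.

Thus $Z_\ell$ is eventually bounded in $L^1$, and by Lemma 2 in every $L^s$. Convergence in probability therefore implies convergence in every $L^s$. This proves that (iii) implies (ii), and it proves the last assertion of the theorem. ∎

## Appendix V. The Circulant Model

In [1], convolution on each interval $I_{k,m}$ is replaced by the block circulant whose frequency samples are $\Delta_{\tau_k}(2\pi n/N)$. Let $\Phi$ be bounded, bandlimited, and Riemann integrable. Some regularity of this kind is implicit in [1], because the circulants see $\Phi$ only on a grid.

Take for $p$ a constant upper bound on $\|\Delta_\tau\|^2$. The circulant model replaces $U_k$ by a contraction $\widetilde U_k$ that commutes with the shift by one symbol. Lemmas 3–5 and the upper bounds of Appendix III use only these two properties of $U_k$. The one exception is Step 3 of Lemma 3, where we now take $\Pi_k=I$ at the cost of a factor $r$. The proof of Corollary 1 therefore applies, with the traces in (8) computed from $\widetilde U_k\widetilde U_k^H$.

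It remains to compare these traces, by the usual Toeplitz–circulant argument [17]. For a trigonometric polynomial, the convolution and the circulant differ in a bounded number of columns per symbol. Now approximate $\Delta_\tau$ in $L^2$ by trigonometric polynomials. The squared $\|\cdot\|_{\rm HS}$ error is an integral for the convolution and the corresponding Riemann sum for the circulant. Since $\Delta_\tau(\Omega)$ is Lipschitz in $\tau$, uniformly in $\Omega$, we obtain
$$\max_k\|U_k-\widetilde U_k\|_{\rm HS}\to0 .$$
By the Cauchy–Schwarz inequality, every trace in (8) changes by $o(1)$, uniformly in the users. Hence Corollary 1 holds for the circulant model with the same limit. ∎
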